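\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\psf}{\frac{\pi^2}{4}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Rectangular obstacle]{Trapped modes in a waveguide with a rectangular
obstacle: convergent expansions and the point spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
A trapped mode of an acoustic waveguide is a square integrable eigenfunction of
the Neumann Laplacian in a domain which coincides with a straight strip outside
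a compact set. The essential spectrum of this operator is $[0,+\infty)$, so
every eigenvalue is embedded, and it is hard both to find trapped modes and to
rule them out. Symmetry helps with the first task. Let the strip have width $2$
and contain an obstacle symmetric about its axis. On functions which are odd
with respect to the axis, the essential spectrum begins only at the
\emph{threshold} $\pi^2/4$, and Evans, Levitin and Vassiliev \cite{ELV} showed
that for a large class of obstacles there is an eigenvalue below it. Further
criteria of existence and absence were given in \cite{DP}, long obstacles were
studied in \cite{KPV}, and small perturbations of the strip in \cite{CNR,CDN}.

The basic example, going back to Evans and Linton \cite{EL}, is a rectangle of
length $2a$ which is centred on the axis and leaves a gap of width $\de$ at
either wall. Hawkins and Parnovski \cite{HP} found how the largest eigenvalue
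$\la_n$ below the threshold behaves when the gaps close:
\begin{equation}\label{HP}
\psf-\la_n\sim
\begin{cases}
\pi^2\tan^2\bigl(\frac{\pi\{a\}}2\bigr)\,\de^2, & a\notin\N,\\[2pt]
(\pi^2/a)^{2/3}\,\de^{2/3}, & a\in\N,
\end{cases}
\end{equation}
where $\{a\}$ is the fractional part of $a$. They left the second term open.
The closest later work known to us is that of Lin and Zhang \cite{LZ} on
periodic arrays of narrow slits, of which the problem for odd functions is the
antiperiodic case. They found the first corrections to the eigenvalues which
stay away from the thresholds. Their operator expansions need the distance to a
threshold to be at least of order $\de^{2\tau}$ with $\tau<1$, which excludes
the first case of \eqref{HP}. Above $\pi^2/4$, trapped modes have been found
numerically for sufficiently slender rectangles \cite{MLMZP,MLZ,PE}.

We improve \eqref{HP} in three directions. First, we replace it by an identity:
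for fixed $a$ and small $\de$, every eigenvalue is the sum of a
\emph{convergent} power series in three explicit functions of $\de$, and we
compute its first terms. The second term contains a logarithm, so the
remainders stated in \cite{HP} have to be corrected. Secondly, we approximate
all the eigenvalues \emph{uniformly in} $a\in(0,\infty)$. This describes the
transition between the two cases of \eqref{HP}. We also show that new
eigenvalues appear not at integer values of $a$, but about $\de^3/(3\pi)$ later.
Thirdly, we prove that for $\de\le2/3$ the Neumann Laplacian has \emph{no other
eigenvalues}, at any frequency and of any symmetry, and that the constant $2/3$
is sharp. The precise statements are in the next section.

Our unknown is the flux through the end of the gap. The reduction to a positive
integral operator for this flux and a scalar equation is familiar from numerical
work \cite{EF,PE}, and the splitting of its logarithmic kernel is as in
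\cite{LZ}. We remove the mode responsible for the threshold by an exact rank one
formula, after which the threshold causes no singularity. We then treat $\de$
and $\de\log\de$ as independent variables, as in the functional analytic
approach to singular perturbations \cite{DLM}. The constants come from a
classical conformal map. To exclude high eigenvalues, we move zeros of the
Fourier transform of the flux so as to obtain a vanishing sum of non-negative
terms. Moving a zero is a standard operation in Hilbert spaces of entire
functions \cite{dB}, but we have not seen it used for trapped modes.

Section \ref{s:prel} fixes the notation and states the results. In section
\ref{s:any} we derive an exact equation for the eigenvalues below the threshold,
and in section \ref{s:small} we expand its coefficients. Sections \ref{s:fixed}
and \ref{s:unif} solve the equation for fixed and for arbitrary $a$. Section
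\ref{s:above}, which uses only section \ref{s:any}, deals with the rest of the
spectrum.

\section{Preliminaries}\label{s:prel}
Let $a>0$, $0<\de<1$, and let $L$ be the Neumann Laplacian in
\[
\tilde\Om=\bigl(\R\times(-1,1)\bigr)\setminus
\bigl([-a,a]\times[\de-1,1-\de]\bigr),
\]
defined by its quadratic form on $H^1(\tilde\Om)$. It splits into four
\emph{classes} according to the parity of functions in $x$ and in $y$, and each
class is a problem in the quarter $x>0$, $y>0$. Put $t=1-y$. In the coordinates
$(x,t)$ the quarter consists of the gap, the semistrip and the aperture between
them:
\[
\Om_-=(0,a)\times(0,\de),\quad \Om_+=(a,\infty)\times(0,1),\quad
\Gamma=\{a\}\times(0,\de).
\]
The boundary condition is Dirichlet on $\{t=1\}$ for functions odd in $y$,
Dirichlet on $\{x=0\}$ for functions odd in $x$, and Neumann everywhere else.
We may assume that eigenfunctions are real. Zero is not an eigenvalue, since
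non-zero constants are not square integrable.

We write $\la=k^2$, $k\ge0$, and for $k\le\pi/2$ we put
\begin{gather*}
\ka=\sqrt{\pi^2/4-k^2},\qquad \La(k)=\log\frac1\de-1+S(k),\\
S(k)=\sum_{m=1}^\infty
\biggl(\frac1{\sqrt{(m+\frac12)^2-k^2/\pi^2}}-\frac1{m+\frac12}\biggr).
\end{gather*}
The value at the threshold is $\La_*:=\La(\pi/2)=\log(1/\de)-0.944\dots$.
We begin by counting the eigenvalues.

\begin{thm}\label{count}
For every $\de\in(0,1)$ there are numbers $a_1=0$ and $a_j(\de)\in(j-1,j)$,
$j\ge2$, such that $L$ has exactly $n=\#\{j:a_j<a\}$ eigenvalues
$\la_1<\dots<\la_n$ below $\pi^2/4$. They are simple. The $j$-th eigenfunction
is odd in $y$, and it is even or odd in $x$ according as $j$ is odd or even.
As $\de\to0$,
\begin{equation}\label{aj}
a_j(\de)=j-1+\frac{\de^3}{3\pi}+O(\de^5|\log\de|)
\quad\text{uniformly in }j\ge2.
\end{equation}
\end{thm}

In particular, $n=\lceil a\rceil$ if $a$ is fixed and $\de$ is small. The main
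result is the following.

\begin{thm}\label{main}
Fix $a>0$, and let $n=\lceil a\rceil$ and $q=e^{-2\pi a/\de}$. There are
functions $F_1,\dots,F_n$, holomorphic near the origin of $\mathbb C^3$ and
independent of $\de$, such that the following holds for all small $\de$.

\textup{(i)} If $a\notin\N$, then
$\la_n=\psf-\de^2F_n(\de,\de\log\de,q)$, and
\begin{equation}\label{main1}
\la_n=\psf-\frac{\pi^2\de^2}{\bigl(\cot\frac{\pi\{a\}}2-\de\La_*\bigr)^2}
+O(\de^4).
\end{equation}

\textup{(ii)} If $a\in\N$, then
$\la_n=\psf-\de^{2/3}F_n(\de^{1/3},\de^{1/3}\log\de,q)$, and, with
$M=(\pi^2/a)^{2/3}$,
\begin{equation}\label{main2}
\begin{split}
\la_n=\psf&-M\de^{2/3}-\frac{2\pi}{3a}\,\de\La_*\\
&-\frac{M^2}{\pi^2}\Bigl(\frac{\La_*^2}9-2\Bigr)\de^{4/3}
+O(\de^{5/3}|\log\de|^3).
\end{split}
\end{equation}

\textup{(iii)} If $j<n$, then $\la_j=F_j(\de,\de\log\de,q)$, and, with
$\bar k=\pi j/(2a)$,
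\begin{equation}\label{main3}
\la_j=\bar k^2-\frac{4\bar k^2\de}{\pi a}
\biggl(\La(\bar k)+\frac{\pi}{\sqrt{\pi^2/4-\bar k^2}}\biggr)
+O(\de^2\log^2\de).
\end{equation}
\end{thm}

\begin{rem}
Theorem 2.1 of \cite{HP} (we refer to the arXiv version) states \eqref{HP} with
the remainders $O(\de^3)$ and $O(\de^{4/3})$. Theorem \ref{main} confirms the
leading terms, but the next terms of $\pi^2/4-\la_n$ are
\[
2\pi^2\tan^3\Bigl(\frac{\pi\{a\}}2\Bigr)\de^3\log\frac1\de
\qquad\text{and}\qquad \frac{2\pi}{3a}\,\de\log\frac1\de,
\]
which are larger than those remainders. The discrepancy comes from the lower
bound in \cite[section 3]{HP}, where the transversal modes of the strip are
treated as orthogonal on the aperture. Also, the count $n=\lceil a\rceil$ given
there fails when $j-1<a\le a_j(\de)$.
\end{rem}

The expansions above are not uniform in $a$; the next result is. For $\de<1/e$
the left hand side of
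\begin{equation}\label{model}
ka+\arctan\Bigl(\frac{2k\de}{\ka}+\frac{2k\de}{\pi}\La(k)\Bigr)=\frac{\pi j}2
\end{equation}
increases from $0$ to $\pi(a+1)/2$ on $(0,\pi/2)$. So for $j\le n$ this equation
has a unique root. Let $\ka_j^\circ$ be the value of $\ka$ at this root, and let
$\ka_j=\sqrt{\pi^2/4-\la_j}$.

\begin{thm}\label{unif}
There are absolute constants $\de_0,C>0$ such that
\[
|\ka_j-\ka_j^\circ|\le C(\de^2\ka_j+\de^4)
\]
for all $\de<\de_0$, all $a>0$ and all $j\le n$. For $j=1$ the term $\de^4$ can
be omitted.
\end{thm}

Finally, we turn to the remaining eigenvalues.

\begin{thm}\label{above}
\textup{(i)} No eigenfunction of $L$ is even in $y$. If $k^2\ge\pi^2/4$ is an
eigenvalue of $L$, then
\begin{equation}\label{window}
\frac{\pi l}\de\le k<\pi\Bigl(l+\frac12\Bigr)
\quad\text{for some integer $l$ with }1\le l<\frac{\de}{2(1-\de)}.
\end{equation}
In particular, if $\de\le2/3$, then for every $a>0$ the point spectrum of $L$ is
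exactly $\{\la_1,\dots,\la_n\}$.

\textup{(ii)} If $\de>2/3$, then for every non-empty open interval
$I\subset(\pi^2/\de^2,9\pi^2/4)$ there are arbitrarily large $a$ for which $L$
has an eigenvalue in $I$.
\end{thm}

Part (ii) proves the existence of modes of the kind computed in
\cite{MLMZP,MLZ}. We do not decide whether the intervals \eqref{window} with
$l\ge2$, which occur only for $\de>4/5$, can contain eigenvalues.

\section{Arbitrary $a$ and $\de$}\label{s:any}
Fix a class and $k>0$. The transversal modes are $\cos\mu_mt$ in $\Om_+$ and
$\cos\om_lt$ in $\Om_-$, where $m,l\ge0$ and
\[
\mu_m=\begin{cases}\pi(m+\frac12)&\text{(odd in $y$)},\\
\pi m&\text{(even in $y$)},\end{cases}
\qquad \om_l=\frac{\pi l}\de.
\]
For $\mu_m>k$ and $\om_l>k$ put $\gamma_m=\sqrt{\mu_m^2-k^2}$,
$\beta_l=\sqrt{\om_l^2-k^2}$ and
\[
w_l=\frac{2\coth(a\beta_l)}{\de\beta_l}\ \ \text{(even in $x$)},\qquad
w_l=\frac{2\tanh(a\beta_l)}{\de\beta_l}\ \ \text{(odd in $x$)}.
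\]
Let $X$ be the dual of the real space $H^{1/2}(0,1)$; it contains $L^2(0,1)$ as
a dense subset. The variable in $(0,1)$ will be $s=t/\de$. For $g\in X$ we put
$\hat g(\xi)=\langle g,\cos\xi s\rangle$, an even entire function, and we use
the norm $\|g\|^2=\sum_{l\ge0}(1+l)^{-1}\hat g(\pi l)^2$. Let
$X_0=\{g\in X:\hat g(0)=0\}$. The whole problem is encoded in the form
\begin{equation}\label{T}
T(g,h)=\sum_{\mu_m>k}\frac2{\gamma_m}\hat g(\de\mu_m)\hat h(\de\mu_m)
+\sum_{\om_l>k}w_l\,\hat g(\pi l)\hat h(\pi l).
\end{equation}
We write $T[g]=T(g,g)$, and similarly for other forms.

\begin{lem}\label{coercive}
If $g\in X$ and $\hat g(\de\mu_m)=0$ for all but finitely many $m$, then $g=0$.
The form $T$ is bounded and coercive on $X$, and remains so if finitely many
terms are deleted.
\end{lem}

\begin{proof}
If $\varphi\in H^1(0,1)$ and $\varphi(1)=0$, then the expansion of $\varphi$ in
the functions $\cos\mu_mt$ converges in $H^1$. Under the hypothesis, therefore,
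$\langle g,\varphi(\de\,\cdot)\rangle=\int_0^1P\varphi\,dt$ with a fixed
trigonometric polynomial $P$. Taking $\varphi$ supported in $(\de,1)$ gives
$P=0$. The functions $\varphi(\de\,\cdot)$ exhaust $H^1(0,1)$, so $g=0$.

The squared $H^1(\Om_+)$ norm of $\sum c_me^{-(1+\mu_m)(x-a)}\cos\mu_mt$ is
comparable to $\sum(1+\mu_m)c_m^2$. By the trace theorem and duality,
$\sum(1+\mu_m)^{-1}\hat g(\de\mu_m)^2\le C_\de\|g\|^2$. Since $w_l\asymp1/l$,
the form is bounded, and it becomes coercive after adding finitely many terms
$\hat g(\pi l)^2$. It is non-negative and, by the first statement, has trivial
kernel. Hence it is coercive.
\end{proof}

\begin{lem}\label{match}
The eigenfunctions of the given class with eigenvalue $k^2$ are in one-to-one
linear correspondence with those $g\in X\setminus\{0\}$ for which there exist
solutions $f_l$ of $f_l''=(\om_l^2-k^2)f_l$, $\om_l\le k$, with the parity in
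$x$ of the class, such that
\begin{align}
\hat g(\de\mu_m)&=0&&(\mu_m\le k),\label{ma}\\
\hat g(\pi l)&=-f_l'(a)\int_0^\de\cos^2\om_lt\,dt&&(\om_l\le k),\label{mb}\\
T(g,h)&=\sum_{\om_l\le k}f_l(a)\hat h(\pi l)&&(h\in X).\label{mc}
\end{align}
\end{lem}

\begin{proof}
Let $u$ be an eigenfunction. For $v$ in the form domain of the class,
\[
\int_{\Om_+}(\nabla u\cdot\nabla v-k^2uv)
=-\int_{\Om_-}(\nabla u\cdot\nabla v-k^2uv).
\]
This quantity depends only on the trace of $v$ on $\Gamma$, so it equals
$\langle g,v(a,\de\,\cdot)\rangle$ for some $g\in X$. Thus $g$ is the flux
$-\de u_x(a,\de s)$, understood in the weak sense.

In $\Om_+$ write $u=\sum u_m(x)\cos\mu_mt$. Then $u_m''=(\mu_m^2-k^2)u_m$ and
$-u_m'(a)\int_0^1\cos^2\mu_mt\,dt=\hat g(\de\mu_m)$. As $u_m\in L^2$, we have
$u_m=0$ for $\mu_m\le k$, which gives \eqref{ma}, and
$u_m=2\gamma_m^{-1}\hat g(\de\mu_m)e^{-\gamma_m(x-a)}$ for $\mu_m>k$. In $\Om_-$
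write $u=\sum f_l(x)\cos\om_lt$. Then the identity in \eqref{mb} holds for all
$l$. For $\om_l>k$ the function $f_l$ is a multiple of $\cosh\beta_lx$ or
$\sinh\beta_lx$, whence $f_l(a)=-w_l\hat g(\pi l)$. Equation \eqref{mc} says
that the two traces of $u$ on $\Gamma$ coincide.

Conversely, given \eqref{ma}--\eqref{mc}, the same series define $H^1$ solutions
in $\Om_\pm$ with a common trace and a common flux, and these form a solution in
the quarter. Finally, if $g=0$, then $f_l(a)=f_l'(a)=0$ for all $l$, so $u=0$.
\end{proof}

Now let $k<\pi/2$, so that only $l=0$ occurs in \eqref{mb} and \eqref{mc}. For
functions even in $y$, \eqref{ma} gives $\hat g(0)=0$ and \eqref{mc} gives
$T[g]=0$, so there are no eigenvalues. From now until the end of section
\ref{s:unif} we consider functions odd in $y$. Then $\mu_0=\pi/2$,
$\gamma_0=\ka$, and
\[
T[g]=B[g]+\frac2\ka\,\hat g(\pi\de/2)^2,
\]
where $B$ consists of the terms of \eqref{T} with $m\ge1$ and $l\ge1$. The form
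$B$ is coercive and norm continuous in $(k,a)$ on the \emph{closed} interval
$0\le k\le\pi/2$. Let $g_*$ minimise $B[g]$ subject to $\hat g(0)=1$, and put
\[
z=B[g_*],\qquad p=\hat g_*(\pi\de/2),\qquad
d=\max_{h\in X_0\setminus\{0\}}\frac{\hat h(\pi\de/2)^2}{B[h]}>0.
\]
For $h\in X_0$ we have $T[g_*+h]=z+B[h]+2\ka^{-1}(p+\hat h(\pi\de/2))^2$, and
the least value of $B[h]$ with $\hat h(\pi\de/2)=\xi$ is $\xi^2/d$. Minimising
in $\xi$ gives
\begin{equation}\label{Z}
Z:=\min_{\hat g(0)=1}T[g]=z+\frac{2p^2}{\ka+2d}.
\end{equation}
The right hand side extends $Z$ continuously to $0\le k\le\pi/2$. Put
\[
\Theta_j(k)=ka+\arctan(k\de Z),
\]
where $Z$ is computed in the class even in $x$ if $j$ is odd, and in the class
odd in $x$ if $j$ is even.

\begin{lem}\label{disp}
The equation $\Theta_j(k)=\pi j/2$, $j\ge1$, has at most one root $k_j$ in
$(0,\pi/2)$, and it has one if and only if $\Theta_j(\pi/2)>\pi j/2$. The
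numbers $k_j^2$ are all the eigenvalues of $L$ below $\pi^2/4$. They are simple
and increase with $j$.
\end{lem}

\begin{proof}
The minimiser $g^\sharp$ in \eqref{Z} satisfies $T(g^\sharp,h)=Z\hat h(0)$. So
\eqref{mc} means that $g=\hat g(0)g^\sharp$ and $f_0(a)=Z\hat g(0)$. By
\eqref{mb}, there is an eigenfunction exactly when $f_0(a)+\de Zf_0'(a)=0$,
where $f_0=\cos kx$ or $f_0=\sin kx$ according to the class, and it is then
unique up to a factor. These two conditions say that the cosine, respectively
the sine, of $ka+\arctan(k\de Z)$ vanishes.

All the coefficients in \eqref{T} increase with $k$. Hence $Z$ is
non-decreasing, and $\Theta_j$ is strictly increasing with $\Theta_j(0)=0$.
Finally, $\pi(j-1)/2<k_ja<\pi j/2$, so the roots are distinct and ordered.
\end{proof}

We can now prove Theorem \ref{count}, apart from \eqref{aj}. By Lemma
\ref{disp}, $k_j$ exists if $a\ge j$ and does not exist if $a\le j-1$. For $j=1$
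we use the test-function of \cite{ELV}, equal to $\cos(\pi t/2)$ in $\Om_-$ and
to $e^{-\epsilon(x-a)}\cos(\pi t/2)$ in $\Om_+$. For this function $\phi$,
\[
\int\Bigl(|\nabla\phi|^2-\psf\phi^2\Bigr)
=\frac\epsilon4-\frac{\pi a}4\sin\pi\de<0
\]
when $\epsilon$ is small. So there is an eigenvalue below $\pi^2/4$ for every
$a>0$, and $k_1$ always exists.

For $j\ge2$ it suffices to show that $\Theta_j(\pi/2)$ is strictly increasing in
$a\ge1$. Each $aw_l$ increases with $a$, so $aZ$ is non-decreasing in $a$; by
continuity this is also true at $k=\pi/2$. The derivative of $\arctan\xi$ with
respect to $\log\xi$ is at most $1/2$. Therefore, when $a\ge1$ is replaced by
$a'>a$, the term $\arctan(k\de Z)$ decreases by at most
$\frac12\log(a'/a)\le\frac12(a'-a)$, while $\pi a/2$ increases by more. Thus
$a_j$ is the unique value of $a$ for which $\Theta_j(\pi/2)=\pi j/2$.

\section{Small $\de$}\label{s:small}
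We need to expand $z$, $p$ and $d$. For an even function $K$ write
\[
\{K\}(g,h)=\frac12\int_0^1\!\!\int_0^1
\bigl(K(s-s')+K(s+s')\bigr)g(s)h(s')\,ds\,ds'.
\]
Note that $\{1\}(g,h)=\hat g(0)\hat h(0)$. The forms $\{s^{2r}\}$ and
$\{s^{2r}\log|s|\}$, $r\ge0$, extend to bounded forms on $X$ with norms at most
$C^{r+1}$. Indeed, let $\chi$ be a smooth even cut-off equal to $1$ on $[-2,2]$.
Then $\{K\}(g,h)=(2\pi)^{-1}\int\mathcal F(\chi K)\,\hat g\,\hat h\,d\xi$. For
these kernels the Fourier transform $\mathcal F(\chi K)$ is bounded by
$C^{r+1}(1+|\xi|)^{-1}$. Also $\int(1+|\xi|)^{-1}\hat g^2d\xi\le C\|g\|^2$,
because the even extension of $g$ lies in $H^{-1/2}(\R)$.

The sum over $m$ in $B$ equals $\{\Phi(\de s)\}$, where
$\Phi(t)=\sum_{m\ge1}2\gamma_m^{-1}\cos\mu_mt$. The first lemma describes this
kernel; $J_0$ is the Bessel function.

\begin{lem}\label{kernel}
For $0<|t|<1$ we have $\Phi(t)=-\frac2\pi J_0(kt)\log|t|+\Psi(t,k)$, where
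$\Psi$ is even in $t$ and holomorphic in $|t|<1$, $|k|<3\pi/2$, and
\[
\Psi(0,k)=\frac2\pi\Bigl(\log\frac4\pi-2+S(k)\Bigr).
\]
\end{lem}

\begin{proof}
Let $t>0$. The binomial series gives $\Phi=\sum_{r\ge0}c_rk^{2r}C_r(t)$, where
$c_r=4^{-r}\binom{2r}r\le1$ and $C_r=\sum_{m\ge1}2\mu_m^{-2r-1}\cos\mu_mt$. The
first of these series is elementary:
\[
C_0(t)=\frac2\pi\log\cot\frac{\pi t}4-\frac4\pi\cos\frac{\pi t}2
=-\frac2\pi\log t+\psi_0(t),
\]
where $\psi_0$ is even and holomorphic in $|t|<2$, and
$\psi_0(0)=\frac2\pi(\log\frac4\pi-2)$. For $r\ge1$ we have $C_r''=-C_{r-1}$,
$C_r'(0)=0$ and $|C_r(0)|\le C\mu_1^{-2r}$. If $\mathcal I$ denotes integration
from $0$, then
\begin{gather*}
C_r(t)=\sum_{i=0}^{r-1}\frac{(-1)^it^{2i}}{(2i)!}C_{r-i}(0)
+(-1)^r\mathcal I^{2r}C_0,\\
\mathcal I^{2r}\log t=\frac{t^{2r}}{(2r)!}
\Bigl(\log t-\sum_{i=1}^{2r}\frac1i\Bigr).
\end{gather*}
Hence $C_r=-\frac2\pi\frac{(-1)^rt^{2r}}{(2r)!}\log t+\psi_r(t)$, where $\psi_r$
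is even and holomorphic, and $|\psi_r|\le C\mu_1^{-2r}$ for $|t|\le1$. We now
sum over $r$, using
\[
\sum_{r\ge0}c_r\frac{(-1)^r(kt)^{2r}}{(2r)!}=J_0(kt),\qquad
\sum_{r\ge1}c_rk^{2r}C_r(0)=\frac2\pi S(k).\qedhere
\]
\end{proof}

The second lemma concerns the limit form
\[
B_0=\Bigl\{-\frac2\pi\log|s|\Bigr\}
+\sum_{l\ge1}\frac2{\pi l}\hat g(\pi l)\hat h(\pi l)
-\frac2\pi\Bigl(1+\log\frac\pi4\Bigr)\hat g(0)\hat h(0).
\]

\begin{lem}\label{limit}
The form $B_0$ is coercive on $X_0$. There is $g_0\in X$ with $\hat g_0(0)=1$
and $B_0(g_0,h)=0$ for all $h\in X$. Moreover,
\begin{equation}\label{D}
\max_{h\in X_0\setminus\{0\}}\frac{\langle h,s^2\rangle^2}{B_0[h]}
=\frac{16}{3\pi^3}.
\end{equation}
\end{lem}

\begin{proof}
For $h\in X_0$ we have
$\{-\log|s|\}[h]=\int_0^\infty\hat h(\xi)^2\xi^{-1}d\xi\ge0$, and the sum over
$l$ gives coercivity. The first two terms of $B_0$ are the forms of the
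operators
\[
N_+g(\zeta)=-\frac1\pi\int_0^1\log|\zeta^2+s'^2|\,g(s')\,ds',\qquad
N_-g(s)=\sum_{l\ge1}\frac2{\pi l}\hat g(\pi l)\cos\pi ls,
\]
the first being evaluated at $\zeta=is$. The Schwarz--Christoffel map
\[
\zeta=\frac2\pi\Bigl(\sqrt{1+w^2}+\log\frac w{1+\sqrt{1+w^2}}\Bigr)
\]
takes $\{\re w>0\}$ onto $\{\re\zeta>0\}\cup\{|\im\zeta|<1\}$. We have
$\frac\pi2\zeta=1+\log\frac w2+o(1)$ as $w\to0$, and
$\frac\pi2\zeta=w-\frac1{2w}+\frac1{24w^3}+O(w^{-5})$ as $w\to\infty$.

As functions of $\zeta$, $U=-\frac2\pi\log|w|$ and $V=\re w^2$ are harmonic,
even in $\im\zeta$, locally $H^1$ up to the boundary, and satisfy the Neumann
condition. Let $g_0$ and $h_0$ be the values of $-\partial U/\partial\re\zeta$
and $-\partial V/\partial\re\zeta$ at $\zeta=is$, $0<s<1$. They are
$O((1-s)^{-1/3})$, so they belong to $L^2$.

As $\re\zeta\to-\infty$, we have $U=-\re\zeta+\frac2\pi(1-\log2)+o(1)$ and
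$V=o(1)$. Separation of variables in the strip gives $\hat g_0(0)=1$,
$\hat h_0(0)=0$ and
\begin{equation}\label{left}
U(is)=\frac2\pi(1-\log2)-N_-g_0,\qquad V(is)=-N_-h_0.
\end{equation}
As $\zeta\to\infty$ in the right half-plane,
\begin{gather*}
U=-\frac2\pi\log\frac{\pi|\zeta|}2+o(1),\qquad
V=\re\Bigl(\psf\zeta^2+1-\frac4{3\pi^2\zeta^2}\Bigr)+O(|\zeta|^{-4}),\\
N_+g=-\frac2\pi\hat g(0)\log|\zeta|
-\frac1\pi\langle g,s^2\rangle\re\zeta^{-2}+O(|\zeta|^{-4}).
\end{gather*}
The functions $U-N_+g_0$ and $V-N_+h_0$ have zero normal derivative on the
imaginary axis, so they extend harmonically to the plane. By Liouville's
theorem,
\begin{equation}\label{right}
U=N_+g_0-\frac2\pi\log\frac\pi2,\qquad V=N_+h_0+\psf\re\zeta^2+1.
\end{equation}
Comparing the coefficients of $\re\zeta^{-2}$ gives
$\langle h_0,s^2\rangle=4/(3\pi)$. By \eqref{left} and \eqref{right},
\[
(N_++N_-)g_0=\frac2\pi\Bigl(1+\log\frac\pi4\Bigr),\qquad
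(N_++N_-)h_0=\psf s^2-1.
\]
The first identity says that $B_0(g_0,\cdot)=0$. The second gives
$B_0(h_0,h)=\psf\langle h,s^2\rangle$ on $X_0$. So the maximum in \eqref{D} is
attained at $h_0$ and equals $4\pi^{-2}\langle h_0,s^2\rangle$.
\end{proof}

The third lemma is what we shall use later. Put
\[
\sigma=\de^2\log\de,\qquad q=e^{-2\pi a/\de},\qquad
\eps=\de^2|\log\de|+e^{-\pi a/\de}.
\]

\begin{lem}\label{zpd}
\textup{(i)} For fixed $a$, either parity in $x$ and small $\de$,
\[
z=\frac2\pi\La(k)+\tilde z,\qquad p=1+\de^2\tilde p,\qquad d=\de^4\tilde d,
\]
where $\tilde z,\tilde p,\tilde d$ are functions of $(\de,\sigma,q,k)$,
holomorphic near $\{(0,0,0)\}\times[0,\pi/2]$ and real for real arguments.

\textup{(ii)} Let $a>0$ in the class even in $x$, and $a\ge1$ in the class odd
in $x$. Then for $\de<\de_0$ and $0\le k\le\pi/2$,
\[
\Bigl|z-\frac2\pi\La(k)\Bigr|\le C\eps,\qquad |p-1|\le C\de^2,\qquad
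d\le C\de^4\min(1,a/\de).
\]
If $a\ge1$, then also $|12d/(\pi\de^4)-1|\le C\de^2|\log\de|$. Here $\de_0$ and
$C$ are absolute constants.
\end{lem}

\begin{proof}
By Lemma \ref{kernel},
\begin{equation}\label{split}
B=\frac2\pi\La(k)\hat g(0)\hat h(0)+B_0+R,\qquad R=R_++R_-,
\end{equation}
where
\begin{align*}
R_+&=\Bigl\{-\frac2\pi\bigl(J_0(k\de s)-1\bigr)
\Bigl(\frac\sigma{\de^2}+\log|s|\Bigr)+\Psi(\de s,k)-\Psi(0,k)\Bigr\},\\
R_-&=\sum_{l\ge1}\Bigl(w_l-\frac2{\pi l}\Bigr)\hat g(\pi l)\hat h(\pi l).
\end{align*}
We complexify $X$ and extend the forms bilinearly. Expanding the kernel in
powers of $\de s$, we see that $R_+$ is a holomorphic function of
$(\de,\sigma,k)$ with values in the bounded forms, and that
$\|R_+\|\le C(|\de|^2+|\sigma|)$. Next, with $b_l=\sqrt{\pi^2l^2-k^2\de^2}$,
\[
w_l=\frac2{b_l}\,\frac{1\pm e_l}{1\mp e_l},\qquad
e_l=e^{-2ab_l/\de}=q^l\exp\frac{2ak^2\de}{\pi l+b_l}.
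\]
So for fixed $a$ the sequence $(lw_l)$ is a holomorphic $\ell^\infty$-valued
function of $(\de,q,k)$, equal to $2/\pi$ at $\de=q=0$. Thus $R$ is holomorphic
and vanishes at $\de=\sigma=q=0$. For the actual values of the parameters we
have $b_l\ge\pi l/2$ and $0<e_l\le e^{-\pi a/\de}$. Hence $\|R\|\le C\eps$ for
all $a\ge\de$, with an absolute constant.

Suppose that $\|R\|$ is less than half the coercivity constant of $B_0$ on
$X_0$. Then $B_0+R$ can be inverted on $X_0$ by a Neumann series. We have
$g_*=g_0+h_1$, where $h_1\in X_0$ solves $(B_0+R)(h_1,h)=-R(g_0,h)$ for all
$h\in X_0$. Put
\[
\phi_\de(s)=\frac8{\pi^2\de^2}\Bigl(1-\cos\frac{\pi\de s}2\Bigr)
=s^2+O(\de^2),
\]
which is entire in $\de$, and let $h_2\in X_0$ solve
$(B_0+R)(h_2,h)=\langle h,\phi_\de\rangle$ for all $h\in X_0$. Then
\[
\tilde z=(B_0+R)[g_*],\qquad
\tilde p=-\frac{\pi^2}8\langle g_*,\phi_\de\rangle,\qquad
\tilde d=\frac{\pi^4}{64}\langle h_2,\phi_\de\rangle.
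\]
This proves (i). It also gives $\tilde z=O(\|R\|)$, $\tilde p=O(1)$ and, by
\eqref{D}, $\tilde d=\pi/12+O(\de^2+\|R\|)$. This proves (ii) for $a\ge A\de$,
where $A\ge1$ is a large absolute constant and $\de_0<1/A$.

It remains to consider $a<A\de$ in the class even in $x$. Here
$\eps\ge e^{-\pi A}$. Since $w_l\ge2/(\pi l)$, we have $R_-\ge0$, so $B$ is
uniformly coercive on $X_0$. Moreover, $R_-(1,\cdot)=0$, where $1$ is the
constant function. Write $g_*=1+h_3$ with $h_3\in X_0$. Then
$B(h_3,h)=-(B_0+R_+)(1,h)$ on $X_0$, so $\|g_*\|\le C$. Therefore
$p=1+O(\de^2)$ and $z=B(g_*,1)=\frac2\pi\La(k)+O(1)$. Finally, for $h\in X_0$,
\[
\hat h(\pi\de/2)=\sum_{l\ge1}\alpha_l\hat h(\pi l),\qquad
\alpha_l=2\int_0^1\cos\frac{\pi\de s}2\cos\pi ls\,ds=O(\de^2l^{-2}).
\]
As $\tanh\xi\le\xi$, we have $1/w_l\le\pi^2l^2a/(2\de)$. The Cauchy--Schwarz
inequality gives $d\le\sum\alpha_l^2/w_l\le C\de^3a$.
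\end{proof}

We can now finish the proof of Theorem \ref{count}. At $k=\pi/2$ and $a=a_j>1$,
Lemma \ref{zpd} gives
\[
Z=z+\frac{p^2}d=\frac{12}{\pi\de^4}\bigl(1+O(\de^2|\log\de|)\bigr).
\]
The equation $\Theta_j(\pi/2)=\pi j/2$ becomes
\[
\frac\pi2(a_j-j+1)=\arctan\frac2{\pi\de Z}=\frac{\de^3}6+O(\de^5|\log\de|),
\]
which is \eqref{aj}.

\section{Fixed $a$}\label{s:fixed}
In this section we prove Theorem \ref{main}; constants may depend on $a$. By
Lemma \ref{disp} and \eqref{Z}, any solution $k\in(0,\pi/2)$ of
\begin{equation}\label{eq}
\tan\Bigl(\frac{\pi j}2-ka\Bigr)=k\de\Bigl(z+\frac{2p^2}{\ka+2d}\Bigr),
\qquad\Bigl|\frac{\pi j}2-ka\Bigr|<\frac\pi2,
\end{equation}
equals $k_j$. So it is enough to construct one solution. In each case we use the
holomorphic implicit function theorem. The solution it gives is real for real
arguments, because the equation is real.

\emph{The case $j=n$, $a\notin\N$.} Put $\tau=\de\log\de$ and $\ka=\de\rho$.
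Then $\sigma=\de\tau$ and $k=\sqrt{\pi^2/4-\de^2\rho^2}$, and \eqref{eq} reads
\[
\tan\Bigl(\frac{\pi n}2-ka\Bigr)
=k\Bigl(\de z+\frac{2p^2}{\rho+2\de^3\tilde d}\Bigr).
\]
By Lemma \ref{zpd}, $\de z=-\frac2\pi\tau+\de(\frac2\pi(S(k)-1)+\tilde z)$. So
both sides are holomorphic in $(\de,\tau,q,\rho)$ near $(0,0,0,\rho_0)$ for any
$\rho_0>0$. At $\de=\tau=q=0$ the equation becomes
$\cot\frac{\pi\{a\}}2=\pi/\rho$, which has a simple positive root. This gives a
holomorphic solution $\rho(\de,\tau,q)$, and we take $F_n=\rho^2$. Since
$k=\pi/2+O(\de^2)$, $p=1+O(\de^2)$ and $\tilde z=O(\de^2|\log\de|)$, the
equation gives
\[
\cot\frac{\pi\{a\}}2=\de\La_*+\frac\pi\rho+O(\de^2),
\]
and \eqref{main1} follows.

\emph{The case $j=n=a$.} Put $\eta=\de^{1/3}$, $\tau=\eta\log\de$ and
$\ka=\eta\rho$, so that $\sigma=\eta^5\tau$. Now
$\pi n/2-ka=a\ka^2/(k+\pi/2)$, and \eqref{eq} divided by $\eta^2$ reads
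\[
\frac1{\eta^2}\tan\frac{a\eta^2\rho^2}{k+\pi/2}
=k\Bigl(\eta z+\frac{2p^2}{\rho+2\eta^{11}\tilde d}\Bigr).
\]
Both sides are holomorphic in $(\eta,\tau,q,\rho)$. At $\eta=\tau=q=0$ we get
$a\rho^2/\pi=\pi/\rho$, with the simple root $\rho=\sqrt M$. Again we take
$F_n=\rho^2$.

To find the first terms, put $\bar\ka=\sqrt M\,\de^{1/3}$. We have
$2k(k+\pi/2)=\pi^2-3\ka^2+O(\ka^4)$ and $z=\frac2\pi\La_*+O(\ka^2)$, so the
equation gives
\[
\ka^3=\bar\ka^3\Bigl(1+\frac{\ka\La_*}\pi-\frac{3\ka^2}{\pi^2}
+O(\de|\log\de|)\Bigr).
\]
Consequently
\[
\ka=\bar\ka\Bigl(1+\frac{\bar\ka\La_*}{3\pi}-\frac{\bar\ka^2}{\pi^2}
+O(\de|\log\de|^3)\Bigr).
\]
Squaring this gives \eqref{main2}.

\emph{The case $j<n$.} Here $\bar k=\pi j/(2a)<\pi/2$, so $\ka$ is a holomorphic
function of $k$ near $\bar k$. With $\tau=\de\log\de$, equation \eqref{eq} is
holomorphic in $(\de,\tau,q,k)$. At $\de=\tau=q=0$ its right hand side vanishes,
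and $\bar k$ is a simple root. We take $F_j=k^2$. The solution satisfies
$k=\bar k+O(\de|\log\de|)$, and substituting this into \eqref{eq} gives
\[
a(\bar k-k)=\frac{2\bar k\de}\pi
\biggl(\La(\bar k)+\frac\pi{\sqrt{\pi^2/4-\bar k^2}}\biggr)+O(\de^2\log^2\de).
\]
This yields \eqref{main3} and completes the proof of Theorem \ref{main}.

\section{Arbitrary $a$}\label{s:unif}
Here we prove Theorem \ref{unif}; all constants are absolute and $\de$ is small.
Write $k=k_j$ and $\ka=\ka_j$, and evaluate $z,p,d,Z$ at this point. If $j\ge2$,
then $a>1$, so Lemma \ref{zpd}(ii) applies in all cases.

We first make two observations about $j=1$, when $k\de Z=\cot ka$. Suppose that
$a\le1/2$. Then $ka\le\pi/4$ and $Z\asymp(k^2a\de)^{-1}\ge c/\de$, while
$z=O(|\log\de|)$. So \eqref{Z} gives $\ka+2d\asymp k^2a\de$. Hence $k\asymp1$,
and since $d\le Ca\de^3$,
\begin{equation}\label{smalla}
\ka\asymp a\de,\qquad d\le C\de^2\ka,\qquad \ka\eps\le C\de^2
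\qquad(a\le1/2).
\end{equation}
Suppose next that $a>1/2$. If $\ka<\de^2$, then $1/2<ka<\pi/2$ and $k\de Z<2$,
whereas \eqref{Z} gives $Z\ge c\de^{-2}$. This is impossible, so $\ka\ge\de^2$.
Thus $d\le C\de^2\ka$ whenever $j=1$. Since $d\le C\de^4$ for every $j$, it
remains to prove that
\begin{equation}\label{goal}
|\ka-\ka_j^\circ|\le C(\de^2\ka+d).
\end{equation}

Let $\ka\le1/|\log\de|$. Then $\ka\eps\le C\de^2$: for $a\le1/2$ this is
\eqref{smalla}, and for $a>1/2$ we have $\eps\le C\de^2|\log\de|$. By \eqref{Z}
and Lemma \ref{zpd},
\[
Z=\frac2\pi\La(k)+\frac2{\ka'},\qquad \ka'=(\ka+2d)\bigl(1+O(\de^2)\bigr).
\]
With $k(\xi)=\sqrt{\pi^2/4-\xi^2}$, the function
\[
G(\xi,\xi')=k(\xi)a+\arctan\Bigl(\frac{2k(\xi)\de}{\xi'}
+\frac{2k(\xi)\de}\pi\La(k(\xi))\Bigr)
\]
is strictly decreasing in each of the variables $\xi\in(0,\pi/2)$ and $\xi'>0$.
We have $G(\ka,\ka')=\pi j/2=G(\ka_j^\circ,\ka_j^\circ)$. Therefore
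$\ka_j^\circ$ lies between $\ka$ and $\ka'$, which proves \eqref{goal}.

Now let $\ka>1/|\log\de|$. Then $a>1/2$ by \eqref{smalla}, and
\[
Z=\frac2\pi\La(k)+\frac2\ka+O(\de^2|\log\de|).
\]
So $k$ satisfies \eqref{model} with an error $O(\de^3|\log\de|)$. The derivative
in $k$ of the left hand side of \eqref{model} is at least $a$, so $k$ is within
$O(\de^3|\log\de|)$ of the root. It follows that
$|\ka-\ka_j^\circ|\le C\de^3|\log\de|/\ka\le C\de^2\ka$. Theorem \ref{unif} is
proved.

\begin{rem}
For $j\ge2$ the term $\de^4$ is necessary. Indeed, $\ka_j\to0$ as
$a\downarrow a_j$, while \eqref{aj} and \eqref{model} give
$\ka_j^\circ\sim\pi\de^4/6$ at $a=a_j$.

To see the transition between the two cases of \eqref{HP}, fix $j\in\N$ and
$b\in\R$, and let $a=j+b\de^{2/3}$. Substituting $\ka=\rho\de^{1/3}$ into
\eqref{model} gives
$j\rho^2/\pi-\pi/\rho=\pi b/2+O(\de^{1/3}|\log\de|)$. Hence
\[
\la_j=\psf-\rho_b^2\,\de^{2/3}+O(\de|\log\de|),
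\]
where $\rho_b$ is the positive root of the cubic equation
$j\rho^3-\frac{\pi^2}2b\rho=\pi^2$.
\end{rem}

\section{$\la\ge\pi^2/4$}\label{s:above}
We return to an arbitrary class, arbitrary $k>0$ and arbitrary $\de\in(0,1)$.
Both parts of Theorem \ref{above} rest on the following lemma.

\begin{lem}\label{swap}
Let $\xi_1,\dots,\xi_N$ be distinct points of $[0,\de k]$, and let $g\in X$
satisfy $T(g,h)=0$ for every $h\in X$ with
$\hat h(\xi_1)=\dots=\hat h(\xi_N)=0$. If $\hat g$ has $N$ distinct zeros
$\zeta_1,\dots,\zeta_N$ in $[0,\de k]$, then $g=0$.
\end{lem}

\begin{proof}
The Volterra operator
\[
W\varphi(s)=\int_0^s\frac{\sin\zeta_1(s-s')}{\zeta_1}\,\varphi(s')\,ds'
\]
(with the kernel $s-s'$ if $\zeta_1=0$) maps $L^2(0,1)$ to $H^2(0,1)$, so its
adjoint $W^*$ is bounded on $X$. We have
$W\cos\xi s=(\cos\xi s-\cos\zeta_1s)/(\zeta_1^2-\xi^2)$. Since
$\hat g(\zeta_1)=0$, the element $g+(\xi_1^2-\zeta_1^2)W^*g$ of $X$ has the
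transform $\hat g(\xi)(\xi^2-\xi_1^2)/(\xi^2-\zeta_1^2)$. This transform still
vanishes at $\zeta_2,\dots,\zeta_N$. Repeating the operation, we obtain $h\in X$
with
\[
\hat h=Q\hat g,\qquad
Q(\xi)=\prod_{i=1}^N\frac{\xi^2-\xi_i^2}{\xi^2-\zeta_i^2}.
\]
We have $\hat h(\xi_i)=0$ for every $i$. Indeed, either $Q(\xi_i)=0$, or $\xi_i$
is one of $\zeta_1,\dots,\zeta_N$, in which case $Q$ is regular at $\xi_i$ and
$\hat g(\xi_i)=0$. Therefore
\[
0=T(g,h)=\sum_{\mu_m>k}\frac2{\gamma_m}Q(\de\mu_m)\hat g(\de\mu_m)^2
+\sum_{\om_l>k}w_l\,Q(\pi l)\hat g(\pi l)^2.
\]
All the points at which $Q$ is evaluated here lie in $(\de k,\infty)$, where
$Q>0$. So $\hat g(\de\mu_m)=0$ whenever $\mu_m>k$, and $g=0$ by Lemma
\ref{coercive}.
\end{proof}

We now prove part (i). Let $k^2$ be an eigenvalue, let $g\ne0$ be given by Lemma
\ref{match}, and let $l$ be the largest index with $\om_l\le k$. By \eqref{mc},
$T(g,h)=0$ whenever $\hat h$ vanishes at $0,\pi,\dots,\pi l$. If $\mu_l\le k$,
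then by \eqref{ma} $\hat g$ vanishes at the $l+1$ points
$\de\mu_0,\dots,\de\mu_l$, which contradicts Lemma \ref{swap}. Hence
\[
\om_l\le k<\mu_l.
\]
For functions even in $y$ this is impossible, since $\mu_l=\pi l\le\om_l$. For
functions odd in $y$, either $l=0$ and $k<\pi/2$, or $l\ge1$ and
$\pi l/\de\le k<\pi(l+\frac12)$. The latter requires $l<\de/(2(1-\de))$, and in
particular $\de>2/3$. This proves (i).

For part (ii), fix $\de>2/3$ and take the class which is odd in $y$ and even in
$x$. Let $k^2\in I$. Then $\mu_0<k<\mu_1$ and $\om_1<k<\om_2$. For $l=0,1$
define $v_l\in X\setminus\{0\}$ by $T(v_l,h)=\hat h(\pi l)$, $h\in X$. Lemma
\ref{swap} with $N=1$ shows that the numbers
\[
c_0=\hat v_1(\de\mu_0),\qquad c_1=-\hat v_0(\de\mu_0)
\]
never vanish. The element $g=c_0v_0+c_1v_1$ is non-zero and satisfies
\eqref{ma}. It satisfies \eqref{mc} provided that $f_l(a)=c_l$. Here $f_l$ has
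to be a multiple of $\cos\nu_lx$, where $\nu_l=\sqrt{k^2-\om_l^2}$. Both
$f_l(a)=c_l$ and \eqref{mb} can be satisfied if
\begin{equation}\label{phase}
\nu_la\in\theta_l+\pi\Z,\qquad
\theta_l:=\arctan\frac{(1+l)\hat g(\pi l)}{\de\nu_lc_l},\qquad l=0,1.
\end{equation}
The form $T$ is norm continuous in $(k,a)$ and $c_l\ne0$. So $\theta_0$ and
$\theta_1$ are continuous functions of $(k,a)$ with values in $(-\pi/2,\pi/2)$.

The ratio $\nu_1/\nu_0$ is strictly increasing in $k$. Hence
$(k,a)\mapsto(\nu_0a,\nu_1a)$ is a homeomorphism of
$\{k>0:k^2\in I\}\times(0,\infty)$ onto an open sector of the plane, and we may
regard $\theta_0,\theta_1$ as functions on this sector. The sector contains
squares $\pi(N_0,N_1)+[-\pi/2,\pi/2]^2$ with integers $N_0,N_1$ and $N_0$
arbitrarily large. The continuous map $(\pi N_0+\theta_0,\pi N_1+\theta_1)$
takes such a square into itself, so it has a fixed point by Brouwer's theorem.
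At this point \eqref{phase} holds, and $k^2$ is an eigenvalue by Lemma
\ref{match}. Since $ka\ge\pi N_0-\pi/2$ and $k<3\pi/2$, the length $a$ can be
made arbitrarily large. This completes the proof of Theorem \ref{above}.

\end{document}
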